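# The action ∗-Hopf algebroid from its two presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs, Han and Majid proved that the action Hopf algebroid $B\# H^{op}$ of a braided-commutative Yetter–Drinfeld ∗-algebra, with unitary action and coaction, is a full ∗-Hopf algebroid. We give a short proof that includes the construction of the antipode. The algebra has one presentation through its source map and another through its target map. The antipode carries the second presentation to the first, and the involution preserves the second. Each remaining axiom is then a one-line check. The argument also shows that the unitarity hypotheses are necessary.

## 1. Introduction

The theorem in question is the first construction announced in [BHM]. It is Theorem 3.8 there, together with Proposition 3.7, which supplies the antipode. The Ehresmann–Schauenburg and Ghobadi algebroids in that paper are separate constructions and are not treated here.

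**Previous results.** The action bialgebroid and its antipode formula are due to Lu [Lu, Theorem 5.1] and, in Yetter–Drinfeld form, to Brzeziński and Militaru [BM, Theorem 4.1]. Böhm and Szlachányi [BS] noted that these examples satisfy their Hopf algebroid axioms.

Stojić [St] pointed out that the proof of antimultiplicativity of the antipode in [BM] is incomplete. She completed it by treating four kinds of products and proving an auxiliary commutation identity. She also described the total algebra as both a left and a right smash product. Unlike [BHM] and the present paper, she does not require a bijective antipode on $H$.

Timmermann [Ti] and Taipe [Ta] give related constructions of multiplier Hopf algebroids and ∗-algebroids when integrals are available. The theorem below is proved in [BHM] by starting from closed formulas for $S$, $S^{-1}$ and $\star$ and verifying every property on general elements. This takes fifteen displayed computations, with Sweedler indices up to 7.

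**What is new.** We define $S$ and $\star$ as symmetries of presentations and derive the closed formulas last. This removes the computations showing that $S$ is invertible, that $\star$ is involutive, and that both reverse products. No Sweedler index exceeds 3. Once the bialgebroid is given, the Yetter–Drinfeld condition is used once and braided commutativity is not used again. We also obtain a converse (Proposition 2).

Several ingredients are known. The second smash product description appears in [St] and in [BHM, Theorem 4.11]. The involution in Step 3 is the usual involution of a smash product [Ma]. The composite of antipode and involution is singled out in [BHM] after Definition 4.6. Our contribution is to obtain the second presentation before any antipode is constructed, and to deduce the whole theorem from it.

## 2. Statement

Algebras are unital. We write $h_1\otimes h_2$ for the coproduct of a Hopf algebra and $b_0\otimes b_1$ for a coaction. Symbols such as $b_0^*$ mean $(b_0)^*$.

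Let $H$ be a Hopf algebra with bijective antipode $S_H$. Let $B$ be a braided-commutative Yetter–Drinfeld algebra over $H$. This means that $B$ is a right $H$-module algebra and a right $H$-comodule algebra satisfying

$$b_0\triangleleft h_1\otimes b_1h_2=(b\triangleleft h_2)_0\otimes h_1(b\triangleleft h_2)_1, \tag{YD}$$

$$b_0(a\triangleleft b_1)=ab. \tag{BC}$$

The **action bialgebroid** $L=B\#H^{op}$ is the space $B\otimes H$ with

$$(a\otimes h)(b\otimes g)=a(b\triangleleft h_1)\otimes gh_2,\qquad s(b)=b\otimes1,\qquad t(b)=b_0\otimes b_1,$$

$$\Delta(b\otimes h)=(b\otimes h_1)\otimes_B(1\otimes h_2),\qquad \varepsilon(b\otimes h)=\varepsilon(h)b.$$

It is a left $B$-bialgebroid [Lu, BM]. In particular, $s$ is an algebra map and $t$ is an anti-algebra map. The maps $\Delta$ and $\varepsilon$ are bimodule maps for $a\cdot X\cdot b=s(a)t(b)X$, and $\Delta$ is multiplicative. The tensor product is balanced by

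$$t(b)X\otimes_BY=X\otimes_Bs(b)Y.$$

This bialgebroid structure is taken as given in [BHM]. For completeness, we verify it in the Appendix. We write $\Delta(X)=X_{(1)}\otimes_BX_{(2)}$.

A left bialgebroid is a **full Hopf algebroid** [BS, Definition 4.1] if it has an algebra anti-automorphism $S$ with $St=s$ and

$$S(X_{(1)})_{(1)}X_{(2)}\otimes_BS(X_{(1)})_{(2)}=1\otimes_BS(X), \tag{A1}$$

$$S^{-1}(X_{(2)})_{(1)}\otimes_BS^{-1}(X_{(2)})_{(2)}X_{(1)}=S^{-1}(X)\otimes_B1. \tag{A2}$$

Its associated right bialgebroid has base $A=B^{op}$, identified with $B$ as a vector space, and structure maps

$$s_R=t,\qquad t_R=S^{-1}t,\qquad \varepsilon_R=\varepsilon S,$$

$$\Delta_R(X)=S^{-1}(S(X)_{(2)})\otimes_AS^{-1}(S(X)_{(1)}).$$

It is a **full ∗-Hopf algebroid** [BHM, Definition 3.3] if $(B,*)$ and $(L,\star)$ are complex ∗-algebras and

$$t(b)^\star=s_R(b^*),\qquad s(b)^\star=t_R(b^*), \tag{I1}$$

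$$\varepsilon(X^\star)=\varepsilon_R(X)^*, \tag{I2}$$

$$\Delta_R(X^\star)=(X_{(1)})^\star\otimes_A(X_{(2)})^\star. \tag{I3}$$

Condition (I1) makes the right side of (I3) well defined.

**Theorem 1.**

**(a)** *Over any field, $L$ is a full Hopf algebroid with*

$$S(b\otimes h)=b_0\triangleleft S_H^{-2}(b_1)S_H^{-1}(h_2)\otimes S_H^{-2}(b_2)S_H^{-1}(h_1),$$

$$S^{-1}(b\otimes h)=b_0\triangleleft S_H(h_2)\otimes b_1S_H(h_1).$$

**(b)** *Suppose that $H$ is a Hopf ∗-algebra, that $B$ is a ∗-algebra, and that the action and coaction are unitary:*

$$(b\triangleleft h)^*=b^*\triangleleft S_H^{-1}(h^*),\qquad (b^*)_0\otimes(b^*)_1=b_0^*\otimes b_1^*.$$

*Then $L$ is a full ∗-Hopf algebroid with*

$$(b\otimes h)^\star=b_0^*\triangleleft S_H(b_1^*)h_1^*\otimes h_2^*.$$

## 3. Proof

Identify the Hopf algebra $K=H^{op}$ with the subalgebra $1\otimes H$ of $L$. Its antipode is $\kappa=S_H^{-1}$, and it acts on $B$ from the left by $h\triangleright b=b\triangleleft h$. **In this section, elements of $H$ are always multiplied in $K$.** Thus $b\otimes h=s(b)h$, and

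$$t(b)=s(b_0)b_1,\qquad s(b)=t(b_0)\kappa(b_1). \tag{1}$$

We also have

$$h\,s(b)=s(h_1\triangleright b)h_2,\qquad h\,t(b)=t(h_2\triangleright b)h_1. \tag{2}$$

The first identity in (2) is the multiplication rule. The two sides of the second are exactly the two sides of (YD). By the antipode identities in $K$ alone, they are equivalent respectively to

$$s(h\triangleright b)=h_1\,s(b)\,\kappa(h_2), \tag{Rs}$$

$$t(h\triangleright b)=h_2\,t(b)\,\kappa^{-1}(h_1). \tag{Rt}$$

### Step 1. Two presentations

Let $\sqcup$ denote the free product of unital algebras. Use $s$ and $t$ also for the inclusions of $B$ and $B^{op}$ in a free product. We claim that the natural maps give isomorphisms

$$(B\sqcup K)/(\mathrm{Rs})\;\cong\;L\;\cong\;(B^{op}\sqcup K)/(\mathrm{Rt}).$$

Let $E$ be the quotient on the right. The second identity of (2) holds in $E$, so the linear map $B\otimes K\to E$, $b\otimes h\mapsto t(b)h$, is onto. Its composite with $E\to L$ is

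$$b\otimes h\longmapsto s(b_0)b_1h,$$

which has inverse $s(b)h\mapsto b_0\otimes\kappa(b_1)h$. Hence $E\to L$ is bijective. The same argument applies on the left, where the composite is the identity.

### Step 2. The antipode

Consider the anti-isomorphism $B^{op}\sqcup K\to B\sqcup K$ given by

$$t(b)\mapsto s(b),\qquad h\mapsto\kappa(h).$$

It turns (Rt) into (Rs), term by term. By Step 1 it induces an anti-automorphism $S$ of $L$ with $St=s$.

Applying $S^{-1}$ to $L=s(B)K$ and $S$ to $L=t(B)K$ gives $L=K\,t(B)=K\,s(B)$. It therefore suffices to check (A1) on the elements $h\,t(b)$ and (A2) on the elements $h\,s(b)$.

For $X=h\,t(b)$ we have $\Delta(X)=h_1\otimes_Bh_2t(b)$. The left side of (A1) is

$$\kappa(h_2)h_3\,t(b)\otimes_B\kappa(h_1)=t(b)\otimes_B\kappa(h)=1\otimes_Bs(b)\kappa(h)=1\otimes_BS(X).$$

For $X=h\,s(b)$ we have $\Delta(X)=h_1s(b)\otimes_Bh_2$. The left side of (A2) is

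$$\kappa^{-1}(h_3)\otimes_B\kappa^{-1}(h_2)h_1\,s(b)=\kappa^{-1}(h)\otimes_Bs(b)=t(b)\kappa^{-1}(h)\otimes_B1=S^{-1}(X)\otimes_B1.$$

So $L$ is a full Hopf algebroid.

### Step 3. The involution

Now assume the hypotheses of (b). Then $K$ is a Hopf ∗-algebra with the same involution as $H$. Put

$$h^\dagger=\kappa(h^*)=\kappa^{-1}(h)^*.$$

The map $\dagger$ is involutive and reverses the coproduct. Unitarity of the action reads $(h\triangleright b)^*=h^\dagger\triangleright b^*$.

As a free product of ∗-algebras, $B^{op}\sqcup K$ is a ∗-algebra with

$$t(b)^\star=t(b^*),\qquad h^\star=h^*.$$

Applying $\star$ to (Rt) gives

$$t\big((h\triangleright b)^*\big)=h_1^\dagger\,t(b^*)\,\kappa^{-1}(h_2^\dagger). \tag{3}$$

By unitarity of the action, this is (Rt) for the pair $(h^\dagger,b^*)$. By Step 1, $\star$ descends to a ∗-algebra structure on $L$.

### Step 4. Compatibility

The map $\theta(X)=S(X^\star)$ is antilinear and multiplicative, with $\theta(h)=h^\dagger$ and $\theta(t(b))=s(b^*)$. By (1) and unitarity of the coaction,

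$$\theta(s(b))=\theta\big(t(b_0)\kappa(b_1)\big)=s(b_0^*)\,b_1^*=t(b^*). \tag{4}$$

Applying $S^{-1}$ gives $s(b)^\star=t_R(b^*)$. The other half of (I1) holds by the definition of $\star$.

For $X=s(b)h$, equation (4) gives $S(X^\star)=\theta(X)=t(b^*)h^\dagger$. Therefore

$$\varepsilon(\theta X)=\overline{\varepsilon(h)}\,b^*=\varepsilon(X)^*, \tag{5}$$

$$\Delta(\theta X)=h_2^\dagger\otimes_Bt(b^*)h_1^\dagger=\theta(X_{(2)})\otimes_B\theta(X_{(1)}). \tag{6}$$

Equation (5) says $\varepsilon_R(X^\star)=\varepsilon(X)^*$, which is equivalent to (I2). Substituting (6) into the definition of $\Delta_R(X^\star)$ and using $S^{-1}\theta=\star$ gives (I3). So $L$ is a full ∗-Hopf algebroid.

### Step 5. The closed formulas

It remains to identify our maps with those in the statement. By (1) and (2),

$$S(s(b)h)=\kappa(h)\kappa^2(b_1)s(b_0)=s\big(\kappa(h_2)\kappa^2(b_1)\triangleright b_0\big)\,\kappa(h_1)\kappa^2(b_2),$$

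$$S^{-1}(s(b)h)=\kappa^{-1}(h)s(b_0)b_1=s\big(\kappa^{-1}(h_2)\triangleright b_0\big)\,\kappa^{-1}(h_1)b_1.$$

The first equality in the last line, together with (Rs), gives

$$t_R(b)=S^{-1}(s(b_0)b_1)=\kappa^{-1}(b_2)s(b_0)b_1=s\big(\kappa^{-1}(b_1)\triangleright b_0\big).$$

Hence, in case (b),

$$(s(b)h)^\star=h^*\,t_R(b^*)=s\big(h_1^*\kappa^{-1}(b_1^*)\triangleright b_0^*\big)\,h_2^*.$$

Reversing products to pass from $K$ to $H$, and putting $\kappa=S_H^{-1}$, gives the three stated formulas. ∎

## 4. Two consequences

Each unitarity hypothesis entered the construction at a single point, and both implications can be reversed.

**Proposition 2.** *Let $H$ be a Hopf ∗-algebra and let $B$, as in Section 2, carry any ∗-algebra structure. Then $(L,S)$ has a full ∗-Hopf algebroid structure with $(1\otimes h)^\star=1\otimes h^*$ if and only if the action and coaction are unitary. Such a structure is unique.*

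*Proof.* Sufficiency is Theorem 1. Conversely, suppose that $\star$ is such a structure. By (I1), $t(b)^\star=t(b^*)$. Since $L=t(B)K$, this proves uniqueness.

Applying $\star$ to (Rt) in $L$ gives (3), whose right side equals $t(h^\dagger\triangleright b^*)$. Since $\varepsilon t=\mathrm{id}$, the action is unitary.

The first two equalities in (4) do not use unitarity, and (I1) gives $S(s(b)^\star)=t(b^*)$. Thus $s(b_0^*)b_1^*=t(b^*)$, which is unitarity of the coaction. ∎

The proof also yields the companion result [BHM, Theorem 4.11]. A **∗-Hopf algebroid pair** consists of a left $B$-bialgebroid $L$ whose two Galois maps are bijective, a right $B$-bialgebroid $(R,s',t',\Delta',\varepsilon')$, and antimultiplicative bijections $\Phi,\circledast:L\to R$ such that:

- $\Phi$ is linear, preserves coproduct and counit, and satisfies $\Phi s=t'$ and $\Phi t=s'$.
- $\circledast$ is antilinear, reverses the coproduct, and satisfies $s(b)^\circledast=s'(b^*)$, $t(b)^\circledast=t'(b^*)$ and $\varepsilon'(X^\circledast)=\varepsilon(X)^*$.
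- $\Phi^{-1}\circledast=\circledast^{-1}\Phi$.

Let $R=H\#B$ have the following structure, with products taken in $H$:

$$(h\otimes a)(g\otimes b)=hg_1\otimes(a\triangleleft g_2)b,\qquad s'(b)=1\otimes b,\qquad t'(b)=S_H^{-1}(b_1)\otimes b_0,$$

$$\Delta'(h\otimes b)=(h_1\otimes1)\otimes_B(h_2\otimes b),\qquad \varepsilon'(h\otimes b)=\varepsilon(h)b.$$

**Corollary 3.** *Under the hypotheses of Theorem 1(b), $(L,R)$ is a ∗-Hopf algebroid pair with*

$$\Phi(b\otimes h)=hS_H^{-1}(b_1)\otimes b_0,\qquad (b\otimes h)^\circledast=S_H^{-1}(h^*)\otimes b^*.$$

*Proof.* By Step 1, $\Phi$ is the bijection $t(b)h\mapsto h\otimes b$. In $L$ we have

$$t(b)g\cdot t(a)h=t\big((g_2\triangleright a)b\big)g_1h,\qquad \Delta(t(b)h)=h_1\otimes_Bt(b)h_2,\qquad \varepsilon(t(b)h)=\varepsilon(h)b.$$

So $\Phi$ identifies the right bialgebroid $L^{op}$ with $R$, which gives the first condition.

Next, $\circledast=\Phi\theta$, so the second condition follows from (4)–(6) and $\theta(t(b))=s(b^*)$. The third says $\theta^2=\mathrm{id}$, which holds on the generators $h$ and $s(b)$. Finally, both Galois maps of any full Hopf algebroid are bijective [BS, Proposition 4.2]. ∎

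## Appendix. The bialgebroid axioms

We verify the classical bialgebroid structure of [Lu, BM] in the notation of Section 3. Only (1), (2) and the hypotheses on $B$ are used.

*Source and target.* Clearly $s$ is an algebra map. By (BC),

$$t(b)s(a)=s\big(b_0(b_1\triangleright a)\big)b_2=s(ab_0)b_1=s(a)t(b).$$

Since the coaction is multiplicative,

$$t(ab)=s(a_0)s(b_0)b_1a_1=s(a_0)t(b)a_1=t(b)t(a).$$

*Coring.* Let $X=s(a)h$. Left $B$-linearity of $\Delta$ and $\varepsilon$ is clear. Since $t(b)X=s(ab_0)b_1h$, we have $\varepsilon(t(b)X)=\varepsilon(X)b$ and

$$\Delta(t(b)X)=t(b_0)s(a)h_1\otimes_Bb_1h_2=s(a)h_1\otimes_Bt(b)h_2.$$

This is right $B$-linearity. Coassociativity and the counit identities follow from those of $K$.

*Takeuchi condition.* By (2),

$$X_{(1)}t(b)\otimes_BX_{(2)}=t(h_2\triangleright b)s(a)h_1\otimes_Bh_3=s(a)h_1\otimes_Bs(h_2\triangleright b)h_3=X_{(1)}\otimes_BX_{(2)}s(b).$$

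*Products.* All four structure maps preserve units. For $Y=s(b)g$,

$$\Delta(XY)=s\big(a(h_1\triangleright b)\big)h_2g_1\otimes_Bh_3g_2=s(a)h_1s(b)g_1\otimes_Bh_2g_2=\Delta(X)\Delta(Y).$$

Finally, $\varepsilon(XY)=a(h\triangleright\varepsilon(Y))$ depends on $Y$ only through $\varepsilon(Y)$. Since $\varepsilon s=\varepsilon t=\mathrm{id}$, it follows that

$$\varepsilon(XY)=\varepsilon\big(X\,s(\varepsilon Y)\big)=\varepsilon\big(X\,t(\varepsilon Y)\big).\qquad\blacksquare$$
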